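\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,dsfont}
\usepackage[parfill]{parskip}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\h}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sys}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\centerline{\LARGE {\bf Entanglement Rates and the Operator}}
\centerline{\LARGE {\bf Monotonicity of the Logarithm}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive Bravyi's small incremental mixing inequality, on any separable Hilbert space and with constant $2$, from one commutator identity and the operator monotonicity of the logarithm. The logarithmic bound on entanglement rates and the stability of the area law follow in the usual way.
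\end{abstract}

\tableofcontents

\section{Introduction}

Two quantum systems become entangled only by interacting, and an interaction of finite strength needs time to entangle them. How much time is a delicate question when both parties hold large ancillas that are entangled from the start. The answer matters in many-body physics, where each local term of a Hamiltonian has the whole remaining lattice as its ancilla. A speed limit that ignores the ancillas, and grows only logarithmically with the dimension of the interacting systems, implies that the area law is shared by all states in a gapped phase.

Such a limit was proposed by Kitaev, and Bravyi \cite{Bravyi} reduced it to a statement about mixtures of two states. It was proven in finite dimensions by Van Acoleyen, Mari\"en and Verstraete \cite{AMV}. Mari\"en, Audenaert, Van Acoleyen and Verstraete \cite{MAAV} established the underlying inequality on all separable Hilbert spaces. Their theorem says that
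\[
\|[A,\log B]\|_1\le c\,\h(p)\qquad\text{if } 0\le A\le B,\quad \Tr A=p,\quad \Tr B=1,
\]
where $\h$ is the binary entropy and $c$ is a universal constant.

In this paper we prove this theorem in a few lines. Every positive operator commutes with its own logarithm, and therefore
\[
[A,\log B]=\bigl[\,\log(B+A/p)-\log B,\ A+pB\,\bigr].
\]
On the right, the first entry lies between $0$ and $\log(1+1/p)$ because the logarithm is operator monotone. The second entry is positive and has trace $2p$. So the commutator has trace norm at most $2p\log(1+1/p)$, and this gives the theorem with $c=2$.

Section \ref{sec:rates} states the two rate bounds and recalls why they reduce to the commutator inequality. Section \ref{sec:comm} contains the full proof of that inequality and can be read on its own. Section \ref{sec:area} recalls the application to the area law. Only the proof in Section \ref{sec:comm} is claimed as new.

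\section{Rates of Mixing and Entangling}\label{sec:rates}

Throughout, Hilbert spaces are separable, Hamiltonians are bounded and logarithms are natural. We write $S(\rho)=-\Tr\rho\log\rho$ and $\h(p)=-p\log p-(1-p)\log(1-p)$. Scalars stand for multiples of the identity where appropriate.

In infinite dimensions an entropy $S(t)$ need not be finite. We therefore say that it \textbf{changes at rate at most $R$} if
\[
S(t)\le S(t')+R\,|t-t'|\qquad\text{for all } t,t'.
\]
This implies $|dS/dt|\le R$ wherever the derivative exists.

\subsection{Small Incremental Mixing}

The first bound concerns a mixture of two states, of which only one evolves.

\begin{theorem}[SIM]\label{thm:SIM}
Let $\rho_1,\rho_2$ be states, let $p\in[0,1]$ and let
\[
\rho(t)=(1-p)\rho_1+p\,e^{-iHt}\rho_2e^{iHt}.
\]
Then $S(\rho(t))$ changes at rate at most $2\|H\|\,\h(p)$.
\end{theorem}

Bravyi \cite{Bravyi} conjectured a bound $c\|H\|\h(p)$ and proved a special case. Lieb and Vershynina \cite{LV} obtained a general bound of order $\sqrt{p(1-p)}$. In finite dimensions the conjecture was settled with $c=9$ in \cite{AMV} and with $c=2$ by Audenaert \cite{Aud}. The extension to separable spaces in \cite{MAAV} has $c=11$. Recently Stottmeister \cite{Stott} obtained the optimal value $c=1$. We compare the methods in Section \ref{sec:comm}.

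\subsection{Small Incremental Entangling}

For the second bound, Alice holds a system $\sys A$ and an ancilla $\sys a$, while Bob holds a system $\sys B$ and an ancilla $\sys b$. A pure state of $\sys{aABb}$ evolves under a Hamiltonian $H$ that acts on $\sys{AB}$ only.

\begin{theorem}[SIE]\label{thm:SIE}
Let $d=\min\{\dim\sys A,\dim\sys B\}$ satisfy $2\le d<\infty$. For all ancillas and all pure initial states, $S(\rho_{\sys{aA}}(t))$ changes at rate at most
\[
2\|H\|\log(1+d^2)\le 5\|H\|\log d.
\]
\end{theorem}

For $d=1$ the evolution is local and the entropy is constant. A bound independent of the ancillas, but polynomial in $d$, was first found by Bennett, Harrow, Leung and Smolin \cite{BHLS}. The form $c\|H\|\log d$ is Kitaev's conjecture. It was first proven in \cite{AMV} and appears with $c=22$ in \cite{MAAV}. The bound in \cite{Stott} is $(2\log d+1)\|H\|$.

\subsection{Relating the Rates to a Commutator}

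Both theorems follow from Theorem \ref{thm:comm} below. We use it in this form: if $0\le A\le B$, $\Tr A=p$, $\Tr B=1$ and $\eps>0$, then
\begin{equation}\label{eq:input}
\|[A,\log(B+\eps)]\|_1\le 2\min\bigl\{\h(p),\ p\log(1+1/p)\bigr\},
\end{equation}
where the right-hand side is $0$ for $p=0$. The reductions are Bravyi's \cite{Bravyi}. They start from the formula $dS/dt=-\Tr\dot\rho\log\rho$, and the next lemma is a version of it that allows for kernels and infinite dimensions.

\begin{lemma}\label{lem:rate}
Let $\rho(t)$ be a family of states that is continuously differentiable in trace norm. If $|\Tr\dot\rho(t)\log(\rho(t)+\eps)|\le R$ for all $t$ and all $\eps>0$, then $S(\rho(t))$ changes at rate at most $R$.
\end{lemma}

\begin{proof}
Let $g$ be continuous on $[0,1]$ and put $G(x)=\int_0^xg(y)\,dy$. Then
\[
\Tr G(\rho(t))-\Tr G(\rho(t'))=\int_{t'}^{t}\Tr\bigl(\dot\rho(u)\,g(\rho(u))\bigr)\,du .
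\]
Indeed, this holds for polynomials by cyclicity of the trace, and both sides are continuous in $g$ for the supremum norm. Take $g(x)=\log\frac{1+\eps}{x+\eps}$. Since $\Tr\dot\rho=0$, the right-hand side is at most $R|t-t'|$. As $\eps\downarrow0$, the nonnegative function $g$ increases to $-\log x$, so $\Tr G(\rho)$ increases to $1+S(\rho)$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIM}]
Put $A=p\,e^{-iHt}\rho_2e^{iHt}$ and $B=\rho(t)$. Then $\dot\rho=-i[H,A]$, so
\[
\Tr\dot\rho\log(\rho+\eps)=-i\Tr\bigl(H[A,\log(B+\eps)]\bigr).
\]
By \eqref{eq:input} this has modulus at most $2\|H\|\h(p)$, and Lemma \ref{lem:rate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIE}]
The total state is pure, so the two sides have equal entropy and we may assume $d=\dim\sys B$. Put
\[
A=d^{-2}\rho_{\sys{aAB}}(t),\qquad B=\rho_{\sys{aA}}(t)\otimes\mathds 1_{\sys B}/d .
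\]
Averaging over the $d^2$ generalized Pauli unitaries $W$ on $\sys B$ depolarizes that system completely, which means that $B=\sum_WWAW^\dagger$. One of the $W$ is the identity, hence $A\le B$.

We have $\dot\rho_{\sys{aA}}=-id^2\Tr_{\sys B}[H,A]$ and $\log(\rho_{\sys{aA}}+\eps)\otimes\mathds 1_{\sys B}=\log(B+\eps/d)+\log d$. Thus \eqref{eq:input} with $p=d^{-2}$ gives
\begin{equation}\label{eq:SIE}
\begin{aligned}
\bigl|\Tr\dot\rho_{\sys{aA}}\log(\rho_{\sys{aA}}+\eps)\bigr|
&=d^2\,\bigl|\Tr\bigl(H[A,\log(B+\eps/d)]\bigr)\bigr|\\
&\le 2\|H\|\log(1+d^2)\le5\|H\|\log d .
\end{aligned}
\end{equation}
The last step uses $(1+d^2)^2\le\frac{25}{16}d^4\le d^5$. Lemma \ref{lem:rate} completes the proof.
\end{proof}

\begin{remark}
Suppose that each member of a finite ensemble $\{(p_i,\rho_i)\}$ evolves under its own Hamiltonian of norm at most $1$. Applying \eqref{eq:input} to each member bounds the rate by $2\sum_i\h(p_i)$. This is at most four times the Shannon entropy because, as noted in \cite{Stott},
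\[
-\sum_i(1-p_i)\log(1-p_i)=-\sum_jp_j\log\prod_{i\ne j}(1-p_i)\le-\sum_jp_j\log p_j .
\]
\end{remark}

\section{The Trace Norm of the Commutator}\label{sec:comm}

We now turn to the main theorem of \cite{MAAV}. Since $\log B$ may be unbounded, we first fix the meaning of the commutator. If $0\le A\le B$, then $A$ vanishes on the kernel of $B$, so we may discard that kernel. Choose an orthonormal eigenbasis of $B$, with eigenvalues $b_j>0$. Then $[A,\log B]$ is given by the matrix with entries $A_{jk}(\log b_k-\log b_j)$. That this matrix defines a trace class operator is part of the claim.

\begin{theorem}\label{thm:comm}
Let $A,B$ be trace class operators on a separable Hilbert space with $0\le A\le B$, $\Tr A=p$ and $\Tr B=1$. Then
\begin{equation}\label{eq:free}
\|[A,\log B]\|_1\le(p+s)\log(1+1/s)\qquad\text{for every } s>0,
\end{equation}
and
\begin{equation}\label{eq:main}
\|[A,\log B]\|_1\le2\,\h(p).
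\end{equation}
Both bounds also hold with $\log(B+\eps)$ in place of $\log B$, for every $\eps>0$.
\end{theorem}

Inequality \eqref{eq:input} consists of \eqref{eq:main} and the case $s=p$ of \eqref{eq:free}.

We know of three earlier routes to a bound of the form \eqref{eq:main}. The proofs in \cite{AMV,MAAV} cut the spectrum of $B$ into geometric intervals and estimate neighbouring and distant pairs of intervals by separate arguments. Audenaert \cite{Aud} develops continuity estimates for the quantum skew divergence from the derivatives of the operator logarithm. The shortest route is Stottmeister's \cite{Stott}. It starts from the operator layer cake theorem of Cheng and Liu \cite{CL}, for which Yoeli and Gour \cite{YG} have since given a short proof. Integrating that theorem along a path expresses $[A,\log B]$ as an integral of commutators with spectral projections. These are estimated in two ranges, and a further argument passes to infinite dimensions.

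The proof below needs no partition of the spectrum, no derivative of the logarithm and no integral formula for the commutator. It estimates a single commutator once, in the same way in every dimension. The price is the constant $2$ in place of the optimal constant of \cite{Stott}; see Remark \ref{rem:constant}.

\subsection{Two Standard Lemmas}

The first lemma is the classical operator monotonicity of the logarithm \cite[Chapter V]{Bhatia}. The second is a special case of a commutator inequality of Kittaneh, and versions of it are used in \cite{MAAV,Stott}. We include both proofs.

\begin{lemma}\label{lem:mono}
If $X,Y$ are bounded operators with $\eps\le X\le Y$ for some $\eps>0$, then $\log X\le\log Y$.
\end{lemma}

\begin{proof}
Inversion reverses the order of positive invertible operators, so
\[
\log Y-\log X=\int_0^\infty\bigl((X+r)^{-1}-(Y+r)^{-1}\bigr)\,dr\ge0.\qedhere
\]
\end{proof}

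\begin{lemma}\label{lem:holder}
If $0\le L\le\ell$ for a number $\ell$, and $M\ge0$ is trace class, then $\|[L,M]\|_1\le\ell\Tr M$.
\end{lemma}

\begin{proof}
$\|[L,M]\|_1=\|[L-\ell/2,M]\|_1\le2\,\|L-\ell/2\|\,\|M\|_1\le\ell\Tr M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}

\begin{proof}
Fix $s,\eps>0$ and put
\[
M=A+sB,\qquad L=\log(M/s+\eps)-\log(B+\eps).
\]
Since $B$ commutes with $\log(B+\eps)$ and $M$ commutes with $\log(M/s+\eps)$,
\begin{equation}\label{eq:identity}
[A,\log(B+\eps)]=[M,\log(B+\eps)]=[L,M].
\end{equation}
From $0\le A\le B$ we get
\[
B+\eps\ \le\ M/s+\eps\ \le\ (1+1/s)(B+\eps),
\]
so $0\le L\le\log(1+1/s)$ by Lemma \ref{lem:mono}. As $\Tr M=p+s$, Lemma \ref{lem:holder} gives
\[
\|[A,\log(B+\eps)]\|_1\le(p+s)\log(1+1/s).
\]

As $\eps\downarrow0$, the entries $A_{jk}\bigl(\log(b_k+\eps)-\log(b_j+\eps)\bigr)$ of this commutator converge to those of $[A,\log B]$. The trace class is the dual of the compact operators, so its closed balls are weak-$*$ compact. Any weak-$*$ cluster point has the limiting entries and obeys the same bound. This proves \eqref{eq:free}.

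It remains to deduce \eqref{eq:main}, for any $\eps\ge0$. Replacing $A$ by $B-A$ changes the sign of the commutator and exchanges $p$ with $1-p$, so we may assume $p\le1/2$. If $p=0$, then $A=0$. Otherwise we take $s=p$ and obtain the bound
\[
2p\log(1+1/p)=-2p\log p+2p\log(1+p)\le2\,\h(p),
\]
because $p\log(1+p)\le p^2\le p(1-p)\le-(1-p)\log(1-p)$.
\end{proof}

\begin{remark}
The ingredients have precedents. Audenaert \cite{Aud} shows that the skew divergence is bounded by applying Lemma \ref{lem:mono} to a mixture of two states. Stottmeister \cite{Stott} replaces $A$ by $A-B$ in the commutator and subtracts $\log(B-A)$ from $\log B$, which is formally the case $s=-1$ of \eqref{eq:identity}. There the difference of logarithms has no uniform bound, and the layer cake theorem serves to decompose it. Our observation is that a positive $s$ of the order of $p$ makes this difference bounded while $\Tr M$ stays of order $p$.
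\end{remark}

\begin{remark}\label{rem:constant}
For small $p$, the choice $s=p/\log(1/p)$ in \eqref{eq:free} gives
\[
\|[A,\log B]\|_1\le p\log\frac1p+p\log\log\frac1p+O(p)=(1+o(1))\,\h(p).
\]
The leading coefficient $1$ is optimal, by the qubit examples in \cite{Stott}. In Theorem \ref{thm:SIE} the same choice yields $(2+o(1))\|H\|\log d$ as $d\to\infty$. However, \eqref{eq:free} does not give $c=1$ for all $p$. At $p=1/2$ its right-hand side exceeds $1$ for every $s$, whereas $\h(1/2)=\log2$.
\end{remark}

\section{Application to the Area Law}\label{sec:area}

We finish with the application made in \cite{AMV,MAAV}, following their argument. Place a spin of dimension $d\ge2$ on each site of the torus $\mathbb Z_N^\nu$, equipped with the graph distance. For a set of sites $V$, let $\partial V$ consist of the sites in $V$ that have a neighbour outside $V$. Consider a path of pure states, for $0\le t\le1$, with
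\begin{equation}\label{eq:flow}
\dot\psi(t)=i\sum_{v}\sum_{r\ge0}k_{v,r}(t)\,\psi(t),\qquad\|k_{v,r}(t)\|\le f(r).
\end{equation}
Here $k_{v,r}(t)$ is Hermitian, continuous in $t$ and supported in the ball of radius $r$ around the site $v$. The function $f$ is independent of $N$ and decays faster than every power.

Quasi-adiabatic continuation \cite{HW,BMNS} provides such paths. Take a continuously differentiable path of Hamiltonians with unique ground states. Suppose that the range of the terms, their norms and the norms of their derivatives are bounded above, and the gap is bounded below by a positive constant, uniformly in $t$ and $N$. Then the ground states, with a suitable choice of phases, satisfy \eqref{eq:flow}. For interactions with rapidly decaying tails, see \cite[Appendix A]{MAAV}. We use only \eqref{eq:flow} itself.

\begin{corollary}
If \eqref{eq:flow} holds, then for every set of sites $V$,
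\[
|S(\rho_V(1))-S(\rho_V(0))|\le C\,|\partial V|,\qquad C=5\log d\,\sum_{r\ge0}(2r+1)^{2\nu}f(r).
\]
Hence $\psi(0)$ obeys an area law if and only if $\psi(1)$ does.
\end{corollary}

\begin{proof}
The quantity $\Tr\dot\rho_V\log(\rho_V+\eps)$ is a sum of contributions, one from each $k_{v,r}$. A term supported inside $V$ or inside its complement contributes zero, by cyclicity of the trace. A ball that meets both sides is connected, so it contains a site of $\partial V$. A ball of radius $r$ has at most $(2r+1)^\nu$ sites, so at most $(2r+1)^\nu|\partial V|$ centres $v$ contribute for a given $r$. By \eqref{eq:SIE}, with the spins outside the ball as ancillas, each of these contributions has modulus at most $5f(r)(2r+1)^\nu\log d$. Now sum over $r$ and apply Lemma \ref{lem:rate}.
\end{proof}

\section{Conclusion}

The difficulty in estimating $[A,\log B]$ is that $\log B$ is unbounded. Adding a small multiple of $B$ to $A$ leaves the commutator unchanged and produces an operator whose logarithm is within bounded distance of $\log B$. That logarithm can then be subtracted at no cost. This proves small incremental mixing on all separable Hilbert spaces, with constant $2$ in general and with the optimal leading behaviour for small $p$.

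We do not know whether an argument of the same length can reach the constant $1$ for every $p$. The optimal constant for entangling rates, left open in \cite{Stott}, is not determined by our method either.

\end{document}
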